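\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tfr}[1]{\widehat{#1}}

\title{Fourier Spectra of Binomial APN Functions\\ via Sesquilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bracken, Byrne, Markin and McGuire that
the binomial APN functions on $GF(2^{3k})$ and $GF(2^{4k})$ have the Fourier
spectrum of the Gold functions. Each component of such a binomial is the trace
of a sesquilinear form in three or two variables over a subfield. One cross
product in the first case, and one $2\times2$ determinant in the second, confine
its radical to a line. The APN property is not assumed. It follows from the
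proof, in even as well as in odd degree.
\end{abstract}

\section{Introduction}

Two standard measures of a function used in a block cipher are its differential
uniformity and its nonlinearity. They govern its behaviour under differential
and linear attacks respectively. The second is read off from the Fourier
transform, which also gives the weights of a binary code attached to the
function.

Throughout, $L=GF(2^n)$, $L^*=L\setminus\{0\}$, and $\Tr$ is the absolute trace
of $L$.

\begin{definition}
We call $f:L\to L$ \textbf{almost perfect nonlinear (APN)} when the map
$x\mapsto f(x+u)+f(x)$ takes no value more than twice, for each $u\in L^*$.
\end{definition}

\begin{definition}
The \textbf{Fourier transform} and \textbf{Fourier spectrum} of $f$ are
\[
\tfr f(a,b)=\sum_{x\in L}(-1)^{\Tr(ax+bf(x))},\qquad
\Lambda_f=\{\tfr f(a,b): a\in L,\ b\in L^*\}.
\]
\end{definition}

The Gold functions $x^{2^s+1}$, $(s,n)=1$, have spectrum
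$\{0,\pm2^{\frac{n+1}{2}}\}$ for odd $n$ and
$\{0,\pm2^{\frac n2},\pm2^{\frac{n+2}{2}}\}$ for even $n$. We call this the
\emph{Gold spectrum}. Our subject is the binomial
\begin{equation}\label{binomial}
f(x)=x^{2^s+1}+\alpha x^{2^{ik}+2^{mk+s}},\qquad
\alpha=t^{2^k-1},\quad t \text{ primitive in } L,
\end{equation}
with parameters from one of two families.

\begin{enumerate}
\item $n=3k$, $(k,3)=(s,3k)=1$, $i\equiv sk$ and $m\equiv -i \pmod 3$
(Budaghyan, Carlet, Felke, Leander \cite{BCFL}).
\item $n=4k$, $(k,2)=(s,2k)=1$, $i\equiv sk \pmod 4$ and $m=4-i$
(Budaghyan, Carlet, Leander \cite{BCL}).
\end{enumerate}
The customary condition $k\geq3$ will not be needed.

Bracken, Byrne, Markin and McGuire \cite{BBMM} proved that both families have
the Gold spectrum. They bound the kernel of a linearized polynomial by
successive eliminations. These are different for the two families, and require
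separate arguments for the possible vanishing of the coefficients that arise.

There is now a second route, which starts from the APN property, proved in
\cite{BCL} and again by Bierbrauer \cite{B}. For odd $n$, every quadratic APN
function has the Gold spectrum \cite{CCZ}. For even $n$, so does every quadratic
APN function of the form $G(x^3)$, by work of Carlet, Gong and Tan \cite{CGT};
see also K\"olsch, Kriepke and Kyureghyan \cite{KKK}. This covers
(\ref{binomial}), but it needs both a proof of the APN property and a general
theorem to convert that property into a spectrum.

The proof below needs neither, and it uses no elimination and no bound on the
roots of linearized polynomials. We write $\Tr(bf(x))$ as the trace of a
sesquilinear form and look at the left and right kernels of that form. Only
linear algebra and basic facts about finite fields are assumed.

Several ingredients come from earlier work. The reduction to the radical of a
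quadratic form is classical and is also the first step of \cite{BBMM}. The
contradictions there are reached through seventh powers, fifth powers and cubes,
and so are ours. Describing quadratic functions by sesquilinear forms over a
subfield is the viewpoint of G\"olo\u{g}lu and K\"olsch \cite{GK1,GK2}, who
obtain APN functions in degree $3k$ from bijections of the projective plane. Our
count modulo $3$ in Lemma \ref{reduction} is of the kind used in \cite{CGT,KKK}.
What we believe to be new is the use of the two kernels to locate the radical.

Section 2 contains everything that the two families share. Sections 3 and 4
finish the proof for families (1) and (2). Section 5 deduces the APN property,
and Section 6 has closing remarks.

\section{Preliminaries on Sesquilinear Forms}

Write $n=rk$, with $r=3$ or $4$ according to the family. In both cases
$(k,r)=(s,n)=1$. Choose $\varepsilon=\pm1$ with $\varepsilon\equiv-sk\pmod r$.
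Then $i\equiv-\varepsilon$ and $m\equiv\varepsilon \pmod r$, and $r$ divides
$s+\varepsilon k$ because $k^2\equiv1\pmod r$. Reading exponents modulo $2^n-1$,
put
\[
\sigma=2^s,\qquad \tau=2^{\varepsilon k},\qquad \rho=\sigma\tau .
\]
Let $\theta=t^{-2^k}$ if $\varepsilon=1$ and $\theta=t$ if $\varepsilon=-1$.
Then $\theta$ is primitive, and
\[
f(x)=x^{1+\sigma}+\alpha x^{\tau^{-1}+\rho},\qquad \alpha=\theta^{\tau^{-1}-1}.
\]
The fixed field of $x\mapsto x^\tau$ is $F=GF(2^k)$. Let $K$ be the fixed field
of $x\mapsto x^{\tau^2}$. Thus $K=F$ and $[L:K]=3$ in family (1), while
$K=GF(2^{2k})$ and $[L:K]=2$ in family (2). Let $T:L\to K$ and $\tr:K\to GF(2)$
be the trace maps. A \emph{line} or \emph{plane} means a $K$-subspace of $L$ of
dimension one or two.

\begin{lemma}\label{power}
For every $x\in L^*$ we have $\theta x^{\rho-1}\notin K$.
\end{lemma}

\begin{proof}
Let $p=7$ if $r=3$ and $p=5$ if $r=4$, so that $2$ has order $r$ modulo $p$.
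Then $p$ divides $2^n-1$ and $\rho-1$, but not $|K^*|$. Hence $x^{\rho-1}$ and
all elements of $K^*$ are $p$-th powers in $L$, whereas $\theta$ is not.
\end{proof}

Fix $b\in L^*$, write $b=\theta h^\sigma$, and define
\[
\varphi(y)=hy+h^\tau y^{\tau^2},\qquad
\beta(x,y)=T\big(\theta x\,\varphi(y)^\sigma\big).
\]
The form $\beta$ is \emph{sesquilinear}: it is biadditive, and
$\beta(\lambda x,\mu y)=\lambda\mu^\sigma\beta(x,y)$ for $\lambda,\mu\in K$.
Since $(b\alpha)^\tau=\theta h^{\tau\sigma}$, raising the second monomial to the
power $\tau$ under the trace gives
\[
\Tr(bf(x))=\Tr\big(\theta h^\sigma x^{1+\sigma}
+\theta h^{\tau\sigma}x^{1+\tau^2\sigma}\big)=\tr\,\beta(x,x).
\]
The \emph{radical} of this quadratic form is the $GF(2)$-space
\[
R_b=\{u\in L:\ \tr\big(\beta(u,y)+\beta(y,u)\big)=0 \text{ for all } y\in L\}.
\]
Replacing $y$ by $\lambda y$, $\lambda\in K$, turns the trace here into
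$\tr\big(\lambda^\sigma(\beta(u,y)+\beta(y,u)^\sigma)\big)$. Therefore
\begin{equation}\label{rad}
u\in R_b\iff \beta(u,y)=\beta(y,u)^\sigma\ \text{ for all } y\in L.
\end{equation}

The \emph{left kernel} of $\beta$ consists of the $e$ with $\beta(e,\cdot)=0$,
and the \emph{right kernel} of the $g$ with $\beta(\cdot,g)=0$. Each is nonzero
exactly when the Gram matrix of $\beta$ in a $K$-basis of $L$ is singular. For
such $e$ and $g$, (\ref{rad}) gives
\begin{equation}\label{perp}
\beta(u,e)=0\quad\text{and}\quad\beta(g,u)=0\qquad\text{for all } u\in R_b.
\end{equation}

\begin{lemma}\label{kernels}
The left and right kernels of $\beta$ meet only in $0$.
\end{lemma}

\begin{proof}
Let $g\neq0$ lie in the right kernel. Then $\varphi(g)=0$, that is,
$hg=h^\tau g^{\tau^2}$. So $\mu=hg^{1+\tau}$ satisfies $\mu^\tau=\mu$, and
$\varphi(gy)=\mu g^{-\tau}(y+y^{\tau^2})$. With $\gamma=\theta g^{1-\rho}$ we get
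\[
\beta(g,gy)=\mu^\sigma\,T\big(\gamma(y^\sigma+y^{\sigma\tau^2})\big)
=\mu^\sigma\,T\big((\gamma+\gamma^{\tau^{-2}})y^\sigma\big).
\]
Lemma \ref{power}, with $x=g^{-1}$, shows that $\gamma\notin K$. So this
expression is nonzero for some $y$, and $g$ is not in the left kernel.
\end{proof}

\begin{lemma}\label{reduction}
If $R_b$ is contained in a line for every $b\in L^*$, then $f$ has the Gold
spectrum.
\end{lemma}

\begin{proof}
Let $0\neq u\in R_b$. By (\ref{rad}) and Lemma \ref{kernels}, there is a $y$
with $\beta(u,y)\neq0$. If $\lambda\in K$ and $\lambda u\in R_b$, then
(\ref{rad}) gives $\lambda\beta(u,y)=\lambda^{\sigma^2}\beta(u,y)$. Thus
$\lambda=\lambda^{\sigma^2}$, and $\lambda\in GF(4)$ because $(s,n)=1$. It
follows that $|R_b|=2^{d_b}$ with $d_b\leq2$.

The rest is standard. The map $u\mapsto\Tr(au+bf(u))$ is additive on $R_b$, so
\[
\tfr f(a,b)^2=2^n\sum_{u\in R_b}(-1)^{\Tr(au+bf(u))}\in\{0,\,2^{n+d_b}\}.
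\]
Also $\sum_a\tfr f(a,b)^2=2^{2n}$ and $\sum_a\tfr f(a,b)=2^n$. Hence, for fixed
$b$, exactly $2^{n-d_b}$ values are nonzero, and the positive ones outnumber the
negative ones by $2^{(n-d_b)/2}$. So $d_b\equiv n\pmod2$, both signs occur
(as $d_b<n$), and $0$ occurs if $d_b>0$. For odd $n$ we have $d_b=1$ for all
$b$, and we are done.

For even $n$ it remains to see that $d_b=0$ and $d_b=2$ both occur, say for
$N_0$ and $N_2$ values of $b$. Now $s$ is odd, so $3$ divides both exponents of
$f$, and $f$ is constant on the cosets of $GF(4)^*$. Thus
$\tfr f(0,b)\equiv1\pmod3$, which forces $\tfr f(0,b)=(-2)^{(n+d_b)/2}$. A
nonzero root $x$ of $f$ would satisfy $(\theta x^{1-\rho})^{\tau^{-1}-1}=1$,
contrary to Lemma \ref{power}. Therefore
\[
(-2)^{n/2}(N_0-2N_2)=\sum_{b\neq0}\tfr f(0,b)=2^n|f^{-1}(0)|-2^n=0,
\]
and so $N_0=2N_2$ and $N_2=(2^n-1)/3$.
\end{proof}

\section{Family (1), Degree $3k$}

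\begin{theorem}\label{three}
For $f$ in family (1), $\Lambda_f=\{0,\pm2^{\frac{n+1}{2}}\}$ if $n$ is odd, and
$\Lambda_f=\{0,\pm2^{\frac n2},\pm2^{\frac{n+2}{2}}\}$ if $n$ is even.
\end{theorem}

\begin{proof}
Here $\tau^3=1$. Define the cross product
$x\times y=x^\tau y^{\tau^2}+x^{\tau^2}y^\tau$. It is symmetric, and
$T(x(x\times y))=0$ because the two terms of $x(x\times y)$ are conjugate over
$K$. With $g=h^\tau$ we have $\varphi(y)=(g\times y)^\tau$, so
\[
\beta(x,y)=T\big(\theta x\,(g\times y)^\rho\big).
\]
Thus $g$ lies in the right kernel, and consequently the left kernel contains
some $e\neq0$. By Lemma \ref{kernels}, $e$ and $g$ are independent over $K$, the
element $w=g\times e$ is nonzero, and
\[
\{x:\beta(x,e)=0\}\qquad\text{and}\qquad\{y:\beta(g,y)=0\}
\]
are planes. The first contains $e$, the second contains $g$, and by (\ref{perp})
both contain $R_b$.

Suppose that the two planes coincide. Then they equal $Ke+Kg$. The nonzero
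linear forms $\beta(x,e)=T(x\,\theta w^\rho)$ and $T(xw)$ both vanish on this
plane, so they are proportional. This says that $\theta w^\rho\in Kw$,
contradicting Lemma \ref{power}. The planes therefore meet in a line, and
Lemma \ref{reduction} applies.
\end{proof}

\section{Family (2), Degree $4k$}

\begin{theorem}\label{four}
For $f$ in family (2), $\Lambda_f=\{0,\pm2^{\frac n2},\pm2^{\frac{n+2}{2}}\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} it suffices to show that $R_b$ lies in a line. If the
left kernel contains some $e\neq0$, then $\{x:\beta(x,e)=0\}$ is a line by
Lemma \ref{kernels}, and it contains $R_b$ by (\ref{perp}).

So let the left kernel be zero, and suppose that $R_b$ contains a $K$-basis
$u,v$ of $L$. The Gram matrix $H$ of $\beta$ in this basis is nonsingular. By
(\ref{rad}) it equals the transpose of $H^\sigma$, where $\sigma$ acts on the
entries. Hence $\det H=(\det H)^\sigma$, and so $\det H=1$.

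On the other hand, write $\bar x=x^{\tau^2}$, so that $T(x)=x+\bar x$. The
definition of $\beta$ reads
\[
H=\begin{pmatrix}u&\bar u\\ v&\bar v\end{pmatrix}
\begin{pmatrix}\theta&0\\0&\bar\theta\end{pmatrix}
\left[\begin{pmatrix}h&h^\tau\\ \bar h^\tau&\bar h\end{pmatrix}
\begin{pmatrix}u&v\\ \bar u&\bar v\end{pmatrix}\right]^\sigma .
\]
Taking determinants,
\[
1=\theta\bar\theta\;\delta^\sigma\,(u\bar v+\bar uv)^{1+\sigma},
\qquad\text{where } \delta=h\bar h+(h\bar h)^\tau\in F.
\]
Since $k$ is odd, $\delta$ is a cube. Since $s$ is odd, $3$ divides $1+\sigma$.
So $\theta\bar\theta=\theta^{1+2^{2k}}$ is a cube in $L$. This is false, because
$\theta$ is primitive, $3$ divides $2^n-1$, and $1+2^{2k}\equiv2\pmod3$.
\end{proof}

\section{The APN Property}

The argument of \cite{BBMM} recovers the APN property when $n$ is odd. The value
of $N_2$ found above removes the restriction on $n$.

\begin{corollary}
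The functions in families (1) and (2) are APN.
\end{corollary}

\begin{proof}
For $u\neq0$, let $c(u)\geq2$ be the size of the kernel of the additive map
$y\mapsto f(u+y)+f(u)+f(y)$. We have $u\in R_b$ exactly when $b$ is orthogonal
to the image of this map under the trace form. That happens for $c(u)-1$
nonzero $b$. Hence
\[
\sum_{u\neq0}(c(u)-1)=\sum_{b\neq0}(|R_b|-1).
\]
By the proof of Lemma \ref{reduction}, the right side is $2^n-1$: for odd $n$
every term is $1$, and for even $n$ the sum is $3N_2$. So $c(u)=2$ for all
$u\neq 0$.
\end{proof}

\section{Closing remarks and an open problem}

Lemma \ref{power} accounts for every use of seventh and fifth powers, and the
two signs of $sk$ modulo $r$ never have to be separated. The elimination in
Section 4 of \cite{BBMM} produces a coefficient called $d$, whose cubic
character is determined there. In our notation
$d^\sigma=\theta\bar\theta\,\delta^\sigma$, so that coefficient is in effect the
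discriminant of $\beta$.

Bracken and Zha \cite{BZ} computed the spectrum of a family of APN quadrinomials
on $GF(2^{3k})$ that extends family (1). The two additional terms are not
homogeneous of degree $1+\sigma$ over $K$ in general, so our proof does not
apply to them as it stands.

\medskip\noindent
\textbf{Open problem}: Adapt the argument of Section 3 to these quadrinomials.

\end{document}
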